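# A short construction of the quantum group of a double Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stachura proved that the reduced groupoid C\*-algebra of a double Lie group is a C\*-algebraic quantum group. We give a short, self-contained proof, including the Haar weight, its KMS property and the antipode. In suitable coordinates, a single identity with no Jacobian in it yields the comultiplication, the density conditions and the invariance of the Haar weight. The weight itself is constructed as a limit of vector functionals.

## 1. Introduction

**Known results.** The construction of quantum groups from factorizations $G=AB$ goes back to Kac [Ka]. For locally compact groups it was developed by Majid [M], Baaj–Skandalis [BS] and Yamanouchi [Y]. Two routes lead to the full C\*-algebraic theorem.

* Vaes and Vainerman [VV, Theorem 2.13 and §4.2] prove a much more general theorem for von Neumann algebras, using dual weights and modular theory. One passes to C\*-algebras by [KV2], and identifies the resulting algebra by Baaj–Skandalis–Vaes [BSV, Proposition 3.6].
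* Stachura [S] works directly with the groupoid algebra. His proof for the comultiplication uses four separate Jacobian computations. He imports the KMS weight from [S2], and proves its invariance with a decomposition theorem for weights from [MNW].

**What is new.** The theorem below is Stachura's: it consists of [S, Theorem 4.1], the summary in [S, §7], and strong invariance. Our contribution is the proof, which makes three simplifications.

1. We trivialize the half-density bundles so that all Jacobians in the comultiplication equal $1$. The map $f\otimes k\mapsto\Delta(f)(1\otimes k)$ then becomes a measure-preserving substitution (Lemma 3). Its surjectivity gives a density condition, and its unitarity gives invariance of the Haar weight.
2. The mirror-image statements follow by transport of structure, with no integral to compute.
3. The Haar weight is $h(Y)=\lim\langle e_n,Ye_n\rangle$ for an approximate unit $(e_n)$. The limit exists by a three-line argument (Lemma 4), and additivity is then automatic.

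We use only calculus on Lie groups and elementary operator algebra. In particular we use no theorem about Hilbert algebras, dual weights, modular theory or multiplicative unitaries, and we do not need the pentagon equation. From [S] we take only definitions. We do not treat the more general setting of [VV].

**Borrowed ideas.** The map $w$ below is due to Baaj–Skandalis [BS], and its description by two groupoids to Zakrzewski [Z]. Crossed-product coordinates are used in [VV, BSV]. The role of the map $f\otimes k\mapsto\Delta(f)(1\otimes k)$ is familiar from [VD, KV], and a form of Lemma 3 with modular factors appears in [S]. The operation $\boxtimes$ imitates the tensor product of modules over a bicrossproduct. Condition (9) is the classical notion of a left bounded vector, as used for the Plancherel weight [T, Chapter VII].

## 2. Definitions and statement

Inner products are linear in the second variable, and $\omega_{\eta,\xi}=\langle\eta,\cdot\,\xi\rangle$, $\omega_\xi=\omega_{\xi,\xi}$. Tensor products of C\*-algebras are minimal. Square brackets denote closed linear span.

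A *double Lie group* is a second countable Lie group $G$ with closed subgroups $A,B$ such that $A\cap B=\{e\}$ and $G=AB$. Each element factors uniquely and smoothly as
$$g=a_L(g)b_R(g)=b_L(g)a_R(g).$$
Uniqueness gives
$$a_L(gg')=a_L(g)\,a_L(b_R(g)g'),\qquad b_R(gg')=b_R(g\,a_L(g'))\,b_R(g').\tag{1}$$

There are two groupoid structures on $G$.

* In $G_A$ the product is $x\cdot y=b_L(x)y=x\,b_R(y)$, defined when $a_R(x)=a_L(y)$. The inverse is $s_A(g)=b_L(g)^{-1}a_L(g)$.
* In $G_B$ the product is $x\circ y=a_L(x)y=x\,a_R(y)$, defined when $b_R(x)=b_L(y)$. The inverse is $s_B(g)=a_L(g)^{-1}b_L(g)$.

These elements have the following factors.

| | $a_L$ | $a_R$ | $b_L$ | $b_R$ |
|---|---|---|---|---|
| $x\cdot y$ | $a_L(x)$ | $a_R(y)$ | $b_L(x)b_L(y)$ | $b_R(x)b_R(y)$ |
| $x\circ y$ | $a_L(x)a_L(y)$ | $a_R(x)a_R(y)$ | $b_L(x)$ | $b_R(y)$ |
| $s_Ag$ | $a_R(g)$ | $a_L(g)$ | $b_L(g)^{-1}$ | $b_R(g)^{-1}$ |
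| $s_Bg$ | $a_L(g)^{-1}$ | $a_R(g)^{-1}$ | $b_R(g)$ | $b_L(g)$ |

The table shows that $s_B$ is an automorphism of $G_A$, that $s_A$ is an automorphism of $G_B$, and that $s_As_Bg=s_Bs_Ag=g^{-1}$.

**Bidensities and their action.** A *bidensity* assigns to each $g$ the tensor product of a half-density along $gB$ (the left factor) and a half-density along $Bg$ (the right factor). Let $\mathcal A$ be the space of smooth compactly supported bidensities. Its involution is push-forward by $s_A$ followed by complex conjugation.

A *$G_A$-space* is a manifold $Z$ with a smooth left $B$-action and a smooth map $p:Z\to A$ such that $p(bz)=a_L(b\,p(z))$. If $a_R(x)=p(y)$, put $x\cdot y=b_L(x)y$. The manifold $P$ of such pairs $(x,y)$ fibres over $Z$ in two ways: by $y$, with fibres $Bx$, and by $z=x\cdot y$, with fibres $xB$.

Let $f\in\mathcal A$, and let $\xi$ be a half-density on $Z$. The first fibration combines $\xi(y)$ and the right factor of $f(x)$ into a half-density on $P$. The second splits this into a half-density along $xB$ and a half-density at $z$. Multiplying by the left factor of $f(x)$ and integrating over $xB$ gives a half-density $\pi_Z(f)\xi$ on $Z$. This definition involves no choices.

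Two cases occur in [S].

* The space $Z=G$, with left translation and $p=a_L$. We write $L=\pi_G$ and $H=L^2(G)$. By definition, $C=C_r^*(G_A)=[L(\mathcal A)]$.
* The space $Z=G\times G$, with the action given by the relation $\delta$ transposed to the product of $G_B$:
$$(x_1\circ x_2)\cdot(u,v)=(x_1\cdot u,\;x_2\cdot v).\tag{2}$$

The same recipe defines the product of $\mathcal A$ (first case) and the action $\hat\delta(f)$ on bidensities of $G_A\times G_A$ (second case). It is applied to the right factor on each right coset $Ba$, respectively $Ba\times Ba'$. The left factor is moved from $y$ to $z$ by left translation in the groupoid.

**Coordinates.** Fix a *left* Haar measure $db$ on $B$ and a *right* Haar measure $da$ on $A$. The map $b_L$ sends each coset $gB$ and each coset $Bg$ diffeomorphically onto $B$. We trivialize *both* factors of a bidensity by the pull-back of $|db|^{1/2}$ under $b_L$. Thus $\mathcal A=C_c^\infty(G)$, and we write its product as $f*k$.

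Finally, let $g_1,g_4$ be the diagonal blocks of $\operatorname{Ad}g$ for $\mathfrak g=\mathfrak a\oplus\mathfrak b$, and put
$$q(g)=\left|\frac{\det\operatorname{Ad}g}{\det g_1\,\det g_4}\right|.$$

**Theorem.** *Let $(G;A,B)$ be a double Lie group.*

**(I)** *The map $\hat\delta$ extends uniquely to a nondegenerate \*-homomorphism $\Delta:C\to M(C\otimes C)$. It is coassociative, and*
$$[\Delta(C)(1\otimes C)]=[\Delta(C)(C\otimes1)]=C\otimes C.$$

**(II)** *Push-forward of bidensities by $g\mapsto g^{-1}$ extends to an involutive \*-antiautomorphism $R$ of $C$, and $\Delta R=\mathrm{flip}\,(R\otimes R)\Delta$.*

**(III)** *There is a faithful, densely defined, lower semicontinuous weight $h$ on $C$ such that $h((Lf)^*Lf)=\int_A(f^**f)\,da$ and $L(\mathcal A)$ is a core for its GNS map. It is right invariant:*
$$h\big((\mathrm{id}\otimes\varphi)\Delta(Y)\big)=\varphi(1)\,h(Y)\qquad(\varphi\in C^*_+,\ Y\in C_+,\ h(Y)<\infty).$$
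*It is a KMS weight: for a norm-continuous one-parameter automorphism group $\sigma$, we have $h\sigma_t=h$ and*
$$h(X^*X)=h\big(\sigma_{i/2}(X)\sigma_{i/2}(X)^*\big)\qquad(X\in D(\sigma_{i/2})).$$

**(IV)** *The maps $f\mapsto q^{it}f$ extend to a norm-continuous one-parameter automorphism group $\tau$ of $C$. It preserves $h$, commutes with $R$ and $\sigma$, and satisfies*
$$\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad\Delta\sigma_t=(\sigma_t\otimes\tau_t)\Delta.$$
*For $X,Y\in L(\mathcal A)$, strong right invariance holds:*
$$R\tau_{i/2}\big((h\otimes\mathrm{id})((X^*\otimes1)\Delta(Y))\big)=(h\otimes\mathrm{id})(\Delta(X^*)(Y\otimes1)).$$

By (II) and (III), $hR$ is a faithful left invariant KMS weight, with modular group $R\sigma_{-t}R$. Hence $(C,\Delta)$ is a reduced C\*-algebraic quantum group in the sense of [KV].

## 3. Convolution without Jacobians

Give $G$ the measure $d\mu(ba)=db\,da$. It is invariant under left translation by $B$ and right translation by $A$. We identify $H$ with $L^2(G,\mu)$.

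For $G_A$-spaces $Z,Z'$, let $Z\boxtimes Z'$ be $Z\times Z'$ with
$$p(z,z')=p(z)p(z'),\qquad b(z,z')=\big(bz,\;b_R(b\,p(z))\,z'\big).$$
By (1), this is a $G_A$-space. The operation is associative, because $b_R(b_R(ba)a')=b_R(baa')$. By Fubini's theorem, a product of invariant measures is invariant.

The space (2) is $G\boxtimes G$. Indeed, if $b=b_L(x_1\circ x_2)$, then $x_1=b\,a_L(u)$ and $b_L(x_2)=b_R(x_1)$.

**Lemma 1.** *If $Z$ has a smooth positive $B$-invariant density $m$, then on $L^2(Z,m)$*
$$(\pi_Z(f)\xi)(z)=\int_B f\big(b\,p(b^{-1}z)\big)\,\xi(b^{-1}z)\,db.\tag{3}$$
*Moreover, $f*k=L(f)k$ and $\hat\delta(f)F=\pi_{G\boxtimes G}(f)F$ as functions.*

*Proof.* Put $b=b_L(x)$. The two fibrations of $P$ are the projections in the coordinates $(b,y)$ and $(b,z)$, where $z=by$. Since $db\,dm(y)=db\,dm(z)$, passing from one to the other introduces no factor. As $x=b\,p(y)$, we obtain (3).

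The same argument applies on $Ba$ and $Ba\times Ba'$, with the invariant densities $db$ and $db\,db'$. Left translation in the groupoid preserves our trivialization of the left factor, because $b_L(x\cdot y)=b_L(x)b_L(y)$. ∎

Formula (3) is an integral of unitaries times multiplication operators, so
$$\|\pi_Z(f)\|\le\int_B\sup_a|f(ba)|\,db.\tag{4}$$

**Lemma 2.** *Let $(Df)(g)=\phi(a_L(g))\,f(\psi(a_L(g))g)$, where $\phi:A\to\mathbb C$ and $\psi:A\to B$ are smooth. Then $D(f*k)=(Df)*k$.*

*Proof.* By (3), $(f*k)(g)$ involves $f$ only on the coset $gB$, where $a_L$ is constant. So we may take $\phi$ and $\psi$ constant. The claim is then the left invariance of $db$. ∎

The operator $L(f)$ is an integral of such operators $D$, so $L(f)L(k)=L(f*k)$. Define the character $\gamma$ by $d(b^{-1})=\gamma(b)^{-1}db$. Since $s_A$ inverts $b_L$,
$$f^*(g)=\gamma(b_L(g))^{-1}\,\overline{f(s_Ag)},$$
and the substitution $b\mapsto b^{-1}$ in (3) gives $L(f)^*=L(f^*)$.

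All of this applies to the double Lie group $(G\times G;A\times A,B\times B)$, whose representation we call $L_2$. We have $L_2(f\otimes k)=Lf\otimes Lk$. Every $F\in C_c^\infty(G\times G)$ is a uniform limit of sums of such tensors supported in a fixed compact set. By (4), $C_r^*(G_A\times G_A)=C\otimes C$.

**An approximate unit.** Choose $\chi_n\in C_c^\infty(A)$ with $0\le\chi_n\le1$, eventually equal to $1$ on each compact set. Choose $\varepsilon_n\in C_c^\infty(B)$, nonnegative and of integral $1$, with supports shrinking to $e$. Put
$$e_n(ba)=\varepsilon_n(b)\chi_n(a).$$
Then $L(e_n)$ multiplies by $\chi_n(a_L)$ and averages over small left translations, so $\|L(e_n)\|\le1$. The functions $e_n*f$ and $e_n^**f$, and hence $f*e_n$, tend to $f$ uniformly with supports in a fixed compact set. Thus $L(e_n)$ is an approximate unit for $C$, and both $L(e_n)$ and $L(e_n)^*$ tend strongly to $1$. In particular, we may regard multipliers as Hilbert space operators.

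## 4. The comultiplication: proof of (I) and (II)

Define a diffeomorphism $w$ of $G\times G$ by
$$w\big(u\,a_L(v),\,v\big)=\big(u,\;b_R(u)v\big).\tag{5}$$
It first right-translates the first variable by an element of $A$ depending on the second. It then left-translates the second variable by an element of $B$ depending on the first. So it preserves $\mu\otimes\mu$. Hence $WF=F\circ w^{-1}$ is a unitary that maps $C_c^\infty(G\times G)$ onto itself. Put
$$\Delta(X)=W(X\otimes1)W^*\qquad(X\in C).$$

Let $G_0$ be the manifold $G$ with the trivial action and $p=e$. By (1),
$$a_L(u)\,a_L(b_R(u)v)=a_L(u\,a_L(v)),\qquad b_R(b\,a_L(u))\,b_R(u)=b_R(bu).$$
These identities say that $w:G\boxtimes G_0\to G\boxtimes G$ is an isomorphism of $G_A$-spaces. Since $\pi_{G\boxtimes G_0}(f)=Lf\otimes1$, we get
$$\Delta(Lf)=\pi_{G\boxtimes G}(f).\tag{6}$$

**Lemma 3.** *For $f,k\in\mathcal A$,*
$$\Delta(Lf)(1\otimes Lk)=L_2\big(W(f\otimes k)\big).$$

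*Proof.* For $x\in G$, put
$$(D_xk)(v)=f(x\,a_L(v'))\,k(v'),\qquad v'=b_R(x)^{-1}v.$$
By (5), $W(f\otimes k)(x,\cdot)=D_xk$.

Now write $x=b\,a_L(b^{-1}u)$. In $G\boxtimes G$ we have $b^{-1}(u,v)=(b^{-1}u,v')$. So for $F,\Xi\in C_c^\infty(G\times G)$, formulas (3) and (6) read
$$(\Delta(Lf)\Xi)(u,\cdot)=\int_B D_x\,\Xi(b^{-1}u,\cdot)\,db,$$
$$(L_2(F)\Xi)(u,\cdot)=\int_B F(x,\cdot)*\Xi(b^{-1}u,\cdot)\,db.$$
Lemma 2 gives $D_x(k*\xi)=(D_xk)*\xi$, which proves the claim. ∎

**The first density condition.** Since $W$ permutes $C_c^\infty(G\times G)$ by a diffeomorphism, Lemma 3 and (4) give
$$[\Delta(C)(1\otimes C)]=C\otimes C.\tag{7}$$
Multiplying on the right by $C\otimes1$ and taking adjoints shows that $\Delta$ is a nondegenerate \*-homomorphism into $M(C\otimes C)$.

**$\Delta$ extends $\hat\delta$.** By (3), $\pi_{G\boxtimes G}(f)$ is an integral of operators of the form in Lemma 2, for the group $G\times G$. Hence $\Delta(Lf)L_2(F)=L_2(\hat\delta(f)F)$. Uniqueness follows from density.

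**Coassociativity.** Let $Y=\Delta(Lf)$. In leg notation,
$$(\Delta\otimes\mathrm{id})Y=W_{12}Y_{13}W_{12}^*,\qquad(\mathrm{id}\otimes\Delta)Y=W_{23}Y_{12}W_{23}^*.$$
Here $Y_{13}=\pi_{G\boxtimes G_0\boxtimes G}(f)$ and $Y_{12}=\pi_{G\boxtimes G\boxtimes G_0}(f)$. The isomorphisms $w\times\mathrm{id}$ and $\mathrm{id}\times w$ show that both expressions equal $\pi_{G\boxtimes G\boxtimes G}(f)$.

**The mirror symmetry.** The map $s_B$ preserves the product of $G_A$ and reverses that of $G_B$. By (2), the map $\theta(u,v)=(s_Bv,s_Bu)$ therefore satisfies $\theta(x\cdot z)=s_B(x)\cdot\theta(z)$.

Consider push-forward by $s_B$ followed by complex conjugation. Denote it by $\hat J$ on half-densities and by $f\mapsto f^\natural$ on bidensities. The corresponding antiunitary for $\theta$ is $\Theta=\Sigma(\hat J\otimes\hat J)$, where $\Sigma$ is the flip. The definition of $\pi_Z$ involves no choices and commutes with complex conjugation, so
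$$\hat J\,L(f)\,\hat J=L(f^\natural),\qquad\Theta\,\Delta(Lf)\,\Theta=\Delta(Lf^\natural).$$

Conjugating (7) by $\Theta$ gives the second density condition. The map $R(X)=\hat JX^*\hat J$ is an involutive \*-antiautomorphism of $C$ with $\Delta R=\mathrm{flip}\,(R\otimes R)\Delta$. On $\mathcal A$ it is push-forward by $s_Bs_A$, the group inverse. This proves (I) and (II). ∎

## 5. The Haar weight: proof of (III)

### Right convolution

Call a smooth function $c>0$ on $G$ a *cocycle* if $c(x\cdot y)=c(x)c(y)$. Then $c=1$ on $A$, and for complex $z$,
$$c^z(f*k)=(c^zf)*(c^zk),\qquad(c^zf)^*=c^{-\bar z}f^*.\tag{8}$$

Let $j(ba)$ be the Jacobian at $a$, relative to $da$, of the map $a\mapsto a_L(ba)$. By the chain rule, $j$ is a cocycle, and so is $\nabla=j\,\gamma(b_L)$. We do not need their values in this section.

The map $s_A:ba\mapsto b^{-1}a_L(ba)$ has Jacobian $j/\gamma(b_L)$ relative to $\mu$. Hence
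$$(Jf)(g)=\nabla(g)^{1/2}f^*(g)=\left(\frac{j(g)}{\gamma(b_L(g))}\right)^{1/2}\overline{f(s_Ag)}$$
is push-forward of half-densities by $s_A$, followed by conjugation. So $J$ is an antiunitary involution of $H$, and by (8) it reverses convolution. For $\zeta\in\mathcal A$, the bounded operator $r(\zeta)=JL(J\zeta)J$ therefore satisfies
$$r(\zeta)f=f*\zeta=L(f)\zeta.$$
It commutes with $C$ by associativity.

Having chosen $\chi_n$, take the support of $\varepsilon_n$ so small that $|\nabla^{-1/2}-1|\le1/n$ on the support of $e_n$. Since $Je_n=(\nabla^{-1/2}e_n)^*$, the bound (4) gives $\|r(e_n)-JL(e_n)^*J\|\le1/n$. Thus $r(e_n)\to1$ strongly.

### Construction of the weight

Say that $X\in C$ *has the vector* $\xi\in H$ if
$$X\zeta=r(\zeta)\xi\qquad\text{for all }\zeta\in\mathcal A.\tag{9}$$

**Lemma 4.** *If $X$ has the vector $\xi$, then $Xe_n\to\xi$. If $X$ has no vector, then $\|Xe_n\|\to\infty$.*

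*Proof.* In the first case, $Xe_n=r(e_n)\xi\to\xi$. If $\|Xe_n\|\not\to\infty$, some subsequence of $(Xe_n)$ has a weak limit $\xi$. Since $r(\zeta)Xe_n=XL(e_n)\zeta\to X\zeta$, this $\xi$ satisfies (9). ∎

Let $\mathfrak n$ be the set of $X\in C$ that have a vector, and let $\Lambda X$ be that vector. By Lemma 4, applied to $Y^{1/2}$, the limit
$$h(Y)=\lim_n\,\langle e_n,Ye_n\rangle\in[0,\infty]$$
exists for every $Y\in C_+$. It is additive and positively homogeneous, so it is a weight. We have $h(X^*X)=\|\Lambda X\|^2$ for $X\in\mathfrak n$, and $h(X^*X)=\infty$ otherwise. Its basic properties follow directly.

* *Dense domain.* By (9), $\Lambda(Lf)=f$ and $\Lambda(YX)=Y\Lambda X$. So $h$ is densely defined, and $\Lambda$ is its GNS map.
* *Faithfulness.* If $\Lambda X=0$, then $X=0$ by (9).
* *Lower semicontinuity.* Suppose $Y_i\to Y$ in $C_+$ and $h(Y_i)\le N$. Then $Y_i^{1/2}\to Y^{1/2}$, so any weak cluster point of $(\Lambda Y_i^{1/2})$ is a vector for $Y^{1/2}$. Hence $h(Y)\le N$.
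* *Core.* The map $\Lambda$ is closed by (9). For $X\in\mathfrak n$, we have $(XL(e_n),Xe_n)\to(X,\Lambda X)$. For fixed $n$, this pair is the limit of $(L(f*e_n),f*e_n)$ as $Lf\to X$. So $\Lambda$ is the closure of $Lf\mapsto f$, which is the GNS map of [S, §6].
* *Values on $\mathcal A$.* We have $\langle e_n,L(f)e_n\rangle=\int e_n\,(f*e_n)\,d\mu\to\int_Af\,da$.

### Right invariance

Apply Lemma 3 to the vector $\zeta\otimes e_n$:
$$\Delta(Lf)\big(\zeta\otimes(k*e_n)\big)=(r(\zeta)\otimes r(e_n))\,W(f\otimes k).$$
Letting $n\to\infty$ and using the core property, we obtain
$$\Delta(X)(\zeta\otimes\eta)=(r(\zeta)\otimes1)\,W(\Lambda X\otimes\eta)\qquad(X\in\mathfrak n,\ \zeta\in\mathcal A,\ \eta\in H).\tag{10}$$
Taking $\zeta=e_n$ already proves invariance for vector functionals.

To treat all functionals, we check that $W\in M(\mathcal K\otimes C)$, where $\mathcal K$ denotes the compact operators on $H$. By Lemma 2 and (4), multiplication by $\phi(a_L)$ defines a nondegenerate homomorphism $C_0(A)\to M(C)$, and the left translations $\lambda_b$ form a strictly continuous family in $M(C)$. Now consider the two translations that make up (5).

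* The first gives the image of the right translations $(\rho_a)_{a\in A}\in M(\mathcal K\otimes C_0(A))$ under this homomorphism.
* The second gives the image of $(\lambda_b)_{b\in B}\in M(C_0(B)\otimes C)$ under the representation $\phi\mapsto\phi(b_R)$ of $C_0(B)$ on $H$.

Both lie in $M(\mathcal K\otimes C)$, and so does their product $W$.

Let $\varphi\in C^*_+$ have GNS representation $\pi$ and cyclic vector $\Omega$, and let $X\in\mathfrak n$. The element $(\mathrm{id}\otimes\varphi)\Delta(X^*X)$ lies in $C$ by (7). By (10),
$$(\omega_{e_n}\otimes\mathrm{id})\Delta(X^*X)=(\omega_{\Lambda X}\otimes\mathrm{id})\big(W^*(r(e_n)^*r(e_n)\otimes1)W\big)$$
in $M(C)$. Applying $\varphi$ gives
$$\omega_{e_n}\big((\mathrm{id}\otimes\varphi)\Delta(X^*X)\big)=\big\|(r(e_n)\otimes1)\,(\mathrm{id}\otimes\pi)(W)\,(\Lambda X\otimes\Omega)\big\|^2.$$
Since $(\mathrm{id}\otimes\pi)(W)$ is unitary, the right side tends to $\|\Lambda X\|^2\|\Omega\|^2=h(X^*X)\varphi(1)$. This is right invariance.

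### The KMS property

For any cocycle $c$, (8) gives
$$c^{it}L(f)c^{-it}=L(c^{it}f),\qquad c^{it}r(\zeta)c^{-it}=r(c^{it}\zeta).$$
By the first identity and (4), $\operatorname{Ad}c^{it}$ is a norm-continuous automorphism group of $C$, and each $Lf$ is entire for it. By the second, if $X$ has the vector $\xi$, then $c^{it}Xc^{-it}$ has the vector $c^{it}\xi$. So the group preserves $h$. Put $\sigma_t=\operatorname{Ad}\nabla^{it}$.

Let $X\in D(\sigma_{i/2})$ and $Y=\sigma_{i/2}(X)^*$. For $\eta,\zeta\in\mathcal A$, analytic continuation of $\langle\eta,\sigma_t(X)\zeta\rangle$ gives
$$\langle Y\eta,\zeta\rangle=\langle\nabla^{-1/2}\eta,\;X\nabla^{1/2}\zeta\rangle.$$
When $X=Lf$, we have $Y=L(Jf)$, and with $\xi=f$ this identity reads
$$\langle r(\eta)J\xi,\zeta\rangle=\langle\nabla^{-1/2}\eta,\;r(\nabla^{1/2}\zeta)\xi\rangle.$$
By continuity, the last identity holds for all $\xi\in H$. Comparing the two displays shows that if $X$ has the vector $\xi$, then $Y$ has the vector $J\xi$.

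The relation between $X$ and $Y$ is symmetric. Indeed, $z\mapsto\sigma_{\bar z+i/2}(X)^*$ continues $t\mapsto\sigma_t(Y)$ to the strip $0\le\operatorname{Im}z\le1/2$, so $X=\sigma_{i/2}(Y)^*$. Therefore $h(X^*X)=h(Y^*Y)$, whether finite or infinite. This proves (III). ∎

## 6. The scaling group and the antipode: proof of (IV)

Define characters
$$\alpha(a)=\big|\det(\operatorname{Ad}a\text{ on }\mathfrak a)\big|,\qquad\beta(b)=\big|\det(\operatorname{Ad}b\text{ on }\mathfrak g/\mathfrak b)\big|.$$
Since $\operatorname{Ad}A$ preserves $\mathfrak a$ and $\operatorname{Ad}B$ preserves $\mathfrak b$, we have $g_1=(b_L)_1(a_R)_1$ and $g_4=(a_L)_4(b_R)_4$. Likewise $|\det\operatorname{Ad}g|=\alpha(a_L)\beta(b_R)|\det g_4|$. Hence
$$q=\frac{\alpha(a_L)\,\beta(b_R)}{\alpha(a_R)\,\beta(b_L)}.$$

By the table, $q$ is multiplicative for both groupoid products, and $q(g^{-1})=q(g)$. So by §5, $\tau_t=\operatorname{Ad}q^{it}$ is a norm-continuous automorphism group preserving $h$. It commutes with $R$ and $\sigma$, as one sees on $\mathcal A$.

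For $U\in\mathfrak a$,
$$g\exp(U)B=a_L(g)\exp\big(\operatorname{Ad}(b_R(g))U\big)B.$$
So $a\mapsto a_L(ba)$ has Jacobian $\beta(b_R(ba))$ relative to the left Haar measure $da/\alpha(a)$. Therefore
$$j=q\,\beta(b_L),\qquad\nabla=q\,\beta(b_L)\gamma(b_L).$$
In particular, $\sigma$ is the modular group given in [S, §6].

In groupoid terms, (5) says
$$w(u\circ x,\,v)=(u,\,x\cdot v),\qquad x=b_R(u)a_L(v).\tag{11}$$
Thus $w$ preserves the function $q\otimes q$. It also preserves $b_L$ of the first variable, and hence $\nabla\otimes q$. So $W$ commutes with $q^{it}\otimes q^{it}$ and with $\nabla^{it}\otimes q^{it}$. This gives both commutation relations with $\Delta$.

**Strong invariance.** Put $V(\eta,\xi)=(\omega_{\eta,\xi}\otimes\mathrm{id})W$. By (10),
$$(\omega_{\eta,\zeta}\otimes\mathrm{id})\Delta(Lk)=V(r(\zeta)^*\eta,\,k).\tag{12}$$
The vectors $r(\zeta)^*\eta$ span a dense subspace of $H$. So by the second density condition, the slices $V(\eta,\xi)$ lie in $C$.

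The slice map $h\otimes\mathrm{id}$ is the weak operator limit of the maps $\omega_{e_n}\otimes\mathrm{id}$. On smooth kernels it integrates the first variable over $A$, as in [S]. By (12),
$$(h\otimes\mathrm{id})\big(((Lf)^*\otimes1)\Delta(Lk)\big)=\lim_nV\big(r(e_n)^*r(e_n)f,\,k\big)=V(f,k).$$
It therefore remains to prove that $R\tau_{i/2}V(f,k)=V(k,f)^*$. This follows from three identities.

1. Since $W$ commutes with $\nabla^{it}\otimes q^{it}$, we have $\tau_tV(f,k)=V(\nabla^{it}f,\nabla^{it}k)$. So $V(f,k)$ is entire for $\tau$, and
$$\tau_{i/2}V(f,k)=V(\nabla^{1/2}f,\nabla^{-1/2}k).$$

2. The element $x^{-1}$ is both the $G_B$-inverse of $s_Ax$ and the $G_A$-inverse of $s_Bx$. Applying (11) with $x^{-1}$ in place of $x$ gives
$$w\big(s_Au,\;s_B(x\cdot v)\big)=\big(s_A(u\circ x),\;s_Bv\big).$$
Thus $s_A\times s_B$ conjugates $w$ to $w^{-1}$. This means $(J\otimes\hat J)W(J\otimes\hat J)=W^*$, and slicing gives
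$$R\,V(\eta,\xi)=V(J\xi,J\eta).$$

3. Taking adjoints in (12) gives $V(r(e_n)^*k,f)^*=V(r(k)^*e_n,f^*)$. Here $r(e_n)^*k\to k$ weakly, and $f^*=J\nabla^{1/2}f$. Also $r(k)^*=r(J\nabla^{-1/2}k)$, so $r(k)^*e_n\to J\nabla^{-1/2}k$. Hence
$$V(k,f)^*=V(J\nabla^{-1/2}k,\;J\nabla^{1/2}f).$$

Applying $R$ to the first identity, and using the second and third, completes the proof of the theorem. ∎

**Remark.** Formula (12) and the second density condition also show that the slices of $W$ span a dense subspace of $C$. This equality is left open in [S, Appendix B]. It also follows from [BSV, Proposition 3.6].
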